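\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\toop}{\stackrel{\P}{\longrightarrow}}
\newcommand{\stab}{\stackrel{\mathcal{L}-s}{\longrightarrow}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Leb}{Leb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{First order limit theory for power variations of moving averages\\
driven by an arbitrary L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the first order infill asymptotics of the $p$th power variation of
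$k$th order increments of a L\'evy driven moving average whose kernel behaves
like $t^\alpha$ at the origin. All $\alpha>0$, all $p>0$ and all driving L\'evy
processes are allowed; we assume neither symmetry nor any regularity of the
L\'evy measure. Apart from the exceptional exponents $\alpha\in\{1,\dots,k-1\}$,
a single integral test decides the outcome. If the test is passed, the normalised
power variation converges to a functional of the jumps or of the $k$th derivative.
If it fails, the power variation is equivalent in probability to a deterministic
sequence. For symmetric noise with stable-like small jumps we compute this
sequence. This proves a conjecture of Basse-O'Connor, Lachi\`eze-Rey and
Podolskij and settles the case where $p$ equals the stability index, including
the point where all three regimes meet and a factor $(\log n)^2$ appears. The
exceptional exponents are treated as well, and they give rise to mixed limits.

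\medskip
\noindent{\it Key words}: Power variation, moving averages, L\'evy processes,
integral test, critical regimes, stable convergence.

\smallskip
\noindent{\it AMS 2020 subject classifications.} Primary 60F05, 60G22;
secondary 60G51, 60E07.
\end{abstract}

\section{Introduction and main results}\label{sec1}

Power variations measure the roughness of a discretely observed path, and many
estimators for high frequency data are built from them. Their asymptotic behaviour
is well understood for It\^o semimartingales \cite{JP} and for Gaussian processes
with stationary increments \cite{BNCP,GL}. For L\'evy processes, Jacod \cite{J}
obtained a first order theory that needs no assumption on the characteristics.
The purpose of this paper is to reach the same generality for
\textit{stationary increments L\'evy driven moving averages}
\begin{equation}\label{X}
X_t=\int_{-\infty}^t\{g(t-s)-g_0(-s)\}\,dL_s,\qquad t\ge0 .
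\end{equation}
The kernels $g,g_0$ are measurable and equal to zero on $(-\infty,0]$. The noise
$L=(L_t)_{t\in\R}$ is a L\'evy process on $(\Omega,\mathcal F,\P)$ with triplet
$(b,\sigma^2,\nu)$ relative to the truncation $\1_{\{|x|\le1\}}$. For an integer
$k\ge1$ and $p>0$ we study
\[
V(p;k)_n=\sum_{i=k}^n|\Delta^n_{i,k}X|^p,\qquad
\Delta^n_{i,k}X=\sum_{j=0}^k(-1)^j\binom kj X_{(i-j)/n},
\]
when $g(t)\sim c_0t^\alpha$ at zero. It is convenient to encode $\alpha$ by
\[
\gamma=(k-\alpha)_+,\qquad q=1/\gamma\in(0,\infty],
\]
so that $p>q$ means $\alpha<k-1/p$.

The basic result is due to Basse-O'Connor, Lachi\`eze-Rey and Podolskij
\cite[Theorem~1.1]{BLP}. They take $L$ symmetric, with $\sigma=0$ and
Blumenthal--Getoor index $\beta<2$, and find three regimes. For $p>\beta\vee q$
the limit is a sum over the jumps of $L$. For $q>\beta\vee p$ and $p\ge1$ it is
an integral of the $k$th derivative of $X$. For $\beta>p\vee q$ it is a constant,
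provided that $L$ is exactly $\beta$-stable. Basse-O'Connor and Podolskij
\cite{BP} added the boundary $p=q>\beta$ and, for stable $L$ and a range of
powers below $\beta$, the boundary $q=\beta$. The restriction $p\ge1$ was
relaxed to $q>1$ in \cite[Theorem~2.1(iii)]{BHP19}, where more general
functionals are studied. Extensions to stochastic volatility and to random fields
are given in \cite{BHP18,BPP}, and laws of large numbers for particular
fractional L\'evy processes in \cite{BCI,Gl}. The recent work \cite{SS} on
$\ell^p$ functionals of stationary stable sequences leaves aside the case
$p=\beta$. To the best of our knowledge, the case $p=\beta\ge q$ is open even for
stable noise. The same is true of the range $p\vee\beta<q<1$, and no theory
exists for general L\'evy measures with $\beta\ge p\vee q$.

We close these gaps, and we also allow asymmetric jumps, a drift and a Gaussian
component. Put $k_\alpha=\alpha(\alpha-1)\cdots(\alpha-k+1)$; this number
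vanishes exactly for $\alpha\in\{1,\dots,k-1\}$.

\medskip\noindent\textbf{Assumption (G):} The integrals \eqref{X} exist in the
sense of \cite{RR}. We have $g\in C^k((0,\infty))$ and $g(t)\sim c_0t^\alpha$ as
$t\downarrow0$, with $\alpha>0$ and $c_0\ne0$. For some $\delta>0$, the function
$t^{k-\alpha}g^{(k)}(t)$ is bounded on $(0,\delta)$ and $|g^{(k)}|$ is
non-increasing on $(\delta,\infty)$.

\medskip\noindent\textbf{Assumption (G-crit):} Assumption (G) holds,
$k_\alpha\ne0$, and $g^{(k)}(t)\sim c_0k_\alpha t^{\alpha-k}$ as $t\downarrow0$.

\medskip
The role of the Blumenthal--Getoor index is taken over by the following test.

\medskip\noindent\textbf{Condition (C):} One of the following holds:
\begin{itemize}
\item $p\vee q<2$, $\sigma=0$ and $\int_{-1}^1|x|^{p\vee q}\,\nu(dx)<\infty$;
\item $p<q=2$, $\sigma=0$ and $\int_{-1}^1x^2\log(1/|x|)\,\nu(dx)<\infty$;
\item $p\ge2$ or $q>2$.
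\end{itemize}

Let $L^\circ$ be the sum of the Gaussian part of $L$ and its compensated jumps of
absolute size at most one. We set
\begin{gather}
a_n=n\,\E\Big|\int_0^1\sum_{j=0}^k(-1)^j\binom kj g(s-j/n)\,dL^\circ_s\Big|^p,
\label{an}\\
h_k(y)=\sum_{j=0}^k(-1)^j\binom kj(y-j)_+^\alpha,\qquad
H(u)=\sum_{l\in\Z}|h_k(l+u)|^p,\nonumber
\end{gather}
and write $\|\cdot\|_r$ for the (quasi-)norm of $L^r(\R)$. When $L$ has finite
variation, $b_0=b-\int_{-1}^1x\,\nu(dx)$ is its drift. Let $(T_m)$ enumerate the
jump times of $L$ in $[0,\infty)$. Let $(U_m)$ be i.i.d.\ uniform variables on
$[0,1]$ that live on an extension of the probability space and are independent
of $\mathcal F$. The arrow $\stab$ stands for $\mathcal F$-stable convergence in
law.

\begin{theo}[First order asymptotics]\label{main}
Assume (G). If $p=q$ assume (G-crit), and if $p<q$ assume $k_\alpha\ne0$.
\begin{itemize}
\item[(i)] If (C) holds and $p>q$, then
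\[
n^{\alpha p}V(p;k)_n\stab|c_0|^p\Big(\sum_{m:\,T_m\in[0,1]}|\Delta L_{T_m}|^pH(U_m)
+\1_{\{p=2\}}\sigma^2\|h_k\|_2^2\Big).
\]
\item[(ii)] If (C) holds and $p=q$, then
\[
\frac{n^{\alpha p}}{\log n}V(p;k)_n\toop
|c_0k_\alpha|^p\Big(\sum_{s\in[0,1]}|\Delta L_s|^p+\1_{\{p=2\}}\sigma^2\Big).
\]
\item[(iii)] If (C) holds and $p<q$, then
\[
n^{kp-1}V(p;k)_n\toop\int_0^1|F_t|^p\,dt<\infty .
\]
For $q>1$ the process $F$ is a measurable version of
$\int_{-\infty}^tg^{(k)}(t-s)\,dL_s$. For $q<1$ it is a measurable version of
\begin{equation}\label{F}
F_t=\P\text{-}\lim_{\eps\downarrow0}
\Big(\int_{-\infty}^{t-\eps}g^{(k)}(t-s)\,dL_s+b_0\,g^{(k-1)}(\eps)\Big).
\end{equation}
\item[(iv)] If (C) fails, then
\[
V(p;k)_n/a_n\toop1 ,
\]
and the left-hand side in (i), (ii) or (iii), according as $p>q$, $p=q$ or $p<q$,
tends to infinity in probability.
\end{itemize}
\end{theo}

In particular, (C) is necessary and sufficient for each of the first three
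conclusions. The value $q=1$ does not occur in (iii), since it forces
$k_\alpha=0$. Our second result evaluates $a_n$ when the small jumps are
attracted to a symmetric stable law. Let $Z$ have characteristic function
$e^{-|u|^\beta}$, and put $\tau_\beta=\frac2\pi\Gamma(\beta)\sin(\pi\beta/2)$.

\begin{theo}[Explicit rates]\label{rates}
Assume (G). Let $L$ be symmetric and let $\psi(u)=-\log\E[e^{iuL_1}]$ be regularly
varying at infinity with index $\beta\in(0,2)$.
\begin{itemize}
\item[(i)] If $\beta>p\vee q$ and $d_n>0$ satisfies $\psi(d_n)\sim n$, then
\[
n^{\alpha p-1}d_n^p\,V(p;k)_n\toop|c_0|^p\|h_k\|_\beta^p\,\E|Z|^p .
\]
\end{itemize}
Suppose now that $\psi(u)\sim\rho^\beta u^\beta$ as $u\to\infty$, with $\rho>0$.
\begin{itemize}
\item[(ii)] If $p=\beta>q$, then
\[
\frac{n^{\alpha\beta}}{\log n}V(\beta;k)_n\toop
\tau_\beta|c_0\rho|^\beta\|h_k\|_\beta^\beta .
\]
\item[(iii)] If $q=\beta>p$ and (G-crit) holds, then
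\[
\frac{n^{kp-1}}{(\log n)^{p/\beta}}V(p;k)_n\toop|c_0k_\alpha\rho|^p\,\E|Z|^p .
\]
\item[(iv)] If $p=q=\beta$ and (G-crit) holds, then
\[
\frac{n^{\alpha\beta}}{(\log n)^2}V(\beta;k)_n\toop
\frac{\tau_\beta}2|c_0k_\alpha\rho|^\beta .
\]
\end{itemize}
\end{theo}

It remains to consider $k_\alpha=0$ and $p\le q$. Here $q\le1$, the function
$h_k$ is supported in $[0,k]$, and two regimes can contribute to the same limit.

\begin{theo}[Exceptional exponents]\label{integer}
Assume (G) with $\alpha\in\{1,\dots,k-1\}$, and let $g^{(k)}$ be bounded on
$(0,\delta)$. Put $c_1=g^{(k-1)}(0+)$ and let $F$ be a measurable version of
$\int_{-\infty}^tg^{(k)}(t-s)\,dL_s$.
\begin{itemize}
\item[(i)] Let $p=q$. If (C) holds, then
\[
n^{\alpha p}V(p;k)_n\stab|c_0|^p\sum_{m:\,T_m\in[0,1]}|\Delta L_{T_m}|^pH(U_m)
+\int_0^1|F_t+b_0c_1|^p\,dt .
\]
If (C) fails, then $V(p;k)_n/a_n\toop1$ and $n^{\alpha p}a_n\to\infty$.
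\item[(ii)] Let $p<q$ and
\[
\Phi_n(y)=\E\Big|y+n^k\int_0^{k/n}\sum_{j=0}^k(-1)^j\binom kj g(s-j/n)\,
d(L^\circ_s+bs)\Big|^p .
\]
Then
\[
n^{kp-1}V(p;k)_n=\int_0^1\Phi_n(F_t)\,dt+o_\P\big(1+\Phi_n(0)\big).
\]
In particular, if $L$ is symmetric and $\psi(u)\sim\rho^\beta u^\beta$ with
$\beta=q$, the left-hand side converges in probability to
$\int_0^1\Phi(F_t)\,dt$, where $\Phi(y)=\E\big|y+c_0\rho\|h_k\|_\beta Z\big|^p$.
\end{itemize}
\end{theo}

If $t^{-\alpha}g(t)$ extends to a $C^k$ function on $[0,\delta]$, then Leibniz'
rule gives (G-crit) when $k_\alpha\ne0$, and boundedness of $g^{(k)}$ near zero
when $k_\alpha=0$. For such kernels satisfying (G), for example
$g(t)=t^\alpha$ or $g(t)=t^\alpha e^{-t}$, Theorems~\ref{main} and~\ref{integer}
therefore cover every $\alpha$, $p$, $k$ and every $L$ for which $X$ exists.

Section~\ref{sec2} describes the ideas behind the proofs, and Section~\ref{sec3}
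compares the results with earlier work and gives an application.
Section~\ref{sec4} contains the tools. The three theorems are proved in
Sections~\ref{sec5}, \ref{sec6} and~\ref{sec7}.

\section{Basic ideas and methodology}\label{sec2}

This section is informal. Let $F^n$ be the step function on $[0,1]$ with values
$n^k\Delta^n_{i,k}X$, so that $n^{kp-1}V(p;k)_n=\int_0^1|F^n_t|^p\,dt$. A unit
jump of $L$ at time $s$ adds to $F^n$ a function of size about
$(t-s+1/n)^{-\gamma}\1_{\{t>s\}}$. The integral of its $p$th power has order
\begin{equation}\label{wn}
w_n=\begin{cases}n^{\gamma p-1},&p>q,\\ \log n,&p=q,\\ 1,&p<q.\end{cases}
\end{equation}
These are the three normalisations in Theorem~\ref{main}(i)--(iii). For $p\ge q$
the contribution of a jump concentrates near the jump time, so different jumps
contribute additively. For $p<q$ it converges in $L^p$ to $g^{(k)}(\cdot-s)$.
Condition (C) is what is needed to sum these contributions over the small jumps.
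For $p\ge q$ we follow \cite{BLP} in separating big from small jumps and in
using Tukey's theorem on fractional parts \cite{T}.

When (C) fails, the proof in \cite{BLP} relies on self-similarity of $L$ and on
the ergodic theorem. A general L\'evy process need not have any scaling limit, so
we use concentration instead. We show that the mean $m_n$ of the contribution of
$L^\circ$ is then much larger than $w_n$, which means that no single jump matters.
For the same reason the kernel may be cut off at a fixed lag $\eps$. The statistic
then becomes a sum of about $1/\eps$ blocks, and only neighbouring blocks are
dependent. An inequality of Hoffmann-J{\o}rgensen type bounds the second moment
of each block by $K((\eps m_n)^2+w_n^2)$, with $K$ independent of $\eps$. The
relative variance is thus at most $K\eps+o(1)$, and $\eps$ is arbitrary. The
argument uses only subadditivity, so it also applies for $p<1$.

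Theorem~\ref{rates} is thereby reduced to the computation of a single moment. For
$p=\beta$ this moment is an entropy of the kernel, which explains the logarithms.

\section{Remarks and applications}\label{sec3}

\subsection{General comments}

If $\sigma=0$ and the Blumenthal--Getoor index satisfies $\beta<2$ and
$\beta<p\vee q$, then (C) holds. Hence parts (i) and (iii) of Theorem~\ref{main}
contain parts (i) and (iii) of \cite[Theorem~1.1]{BLP}. The conditions imposed
there on the tail of $\nu$ and on the integrability of $g'$ and $g^{(k)}$,
including the logarithmic one, are replaced by the mere existence of $X$. The
restriction $p\ge1$ disappears, as was expected in \cite[Section~3.1]{BLP}.
Theorem~\ref{rates}(i) contains part (ii) of \cite[Theorem~1.1]{BLP}. It also
proves the first order part of the conjecture in \cite[Remark~2.1]{BLP}. Indeed,
if $\sigma=0$ and $\nu$ has a symmetric density equivalent to $c|x|^{-1-\beta}$
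at zero, then dominated convergence gives $\psi(u)\sim\rho^\beta u^\beta$ with
$\rho^\beta=2c/(\beta\tau_\beta)$. For fractional kernels this part overlaps
with \cite{BCI,Gl}. Theorems~\ref{main}(ii) and~\ref{rates}(iii) extend the two
results of \cite{BP}.

For symmetric $L$ with $\psi(u)\sim\rho^\beta u^\beta$, and under (G-crit), the
order of $V(p;k)_n$ depends only on which of $p,q,\beta$ are maximal:
\begin{center}
\begin{tabular}{llll}
maximal & order of $V(p;k)_n$ & limit & Theorem\\ \hline
$p$ & $n^{-\alpha p}$ & random & \ref{main}(i)\\
$p=q$ & $n^{-\alpha p}\log n$ & random & \ref{main}(ii)\\
$q$ & $n^{1-kp}$ & random & \ref{main}(iii)\\
$\beta$ & $n^{1-p(\alpha+1/\beta)}$ & constant & \ref{rates}(i)\\
$p=\beta$ & $n^{-\alpha p}\log n$ & constant & \ref{rates}(ii)\\
$q=\beta$ & $n^{1-kp}(\log n)^{p/\beta}$ & constant & \ref{rates}(iii)\\
$p=q=\beta$ & $n^{-\alpha p}(\log n)^2$ & constant & \ref{rates}(iv)
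\end{tabular}
\end{center}
In general the index $\beta$ does not determine the type of the limit. The
measure $\nu(dx)=|x|^{-1-\beta}(\log(1/|x|))^{-\lambda}\1_{\{|x|<1/2\}}\,dx$ has
index $\beta\in(0,2)$ for every $\lambda\in\R$. If $\sigma=0$ and
$p\vee q=\beta$, then (C) holds exactly when $\lambda>1$.

Two precursors of Theorem~\ref{main} should be mentioned. The alternative between
a finite limit and a law of large numbers normalised by a truncated moment was
found for L\'evy processes, where the increments are independent, in
\cite[Theorem~2.1]{J}. For $k=p=1$ and $\alpha<1/2$, condition (C) is the
criterion of \cite{BLS} for finite variation of a fractional L\'evy process; see
also \cite{BR}. We do not address second order asymptotics.

\subsection{A statistical application}

In Theorem~\ref{rates}(i) we have $d_{2n}/d_n\to2^{1/\beta}$. Hence, whenever
$\beta>p\vee q$,
\[
\frac1p\Big(1+\log_2\frac{V(p;k)_n}{V(p;k)_{2n}}\Big)\toop\alpha+\frac1\beta .
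\]
A ratio estimator of this kind was proposed in \cite[Section~3.2]{BLP} for stable
noise. The display shows consistency for every symmetric $L$ in the small time
domain of attraction of a $\beta$-stable law, and the slowly varying factor in
$\psi$ need not be known.

\section{Preliminaries}\label{sec4}

Assumption (G) is in force from now on. The letters $K$ and $c$ denote positive
constants that do not depend on $n$ and whose values may vary. We set
$g^{(k)}=0$ on $(-\infty,0]$ and
\[
\bar p=p\vee1,\qquad \I(y)=\int_0^1|y(t)|^p\,dt .
\]
The functional $\I^{1/\bar p}$ is subadditive, and so is
$Y\mapsto(\E|Y|^p)^{1/\bar p}$. This is how negligible terms are discarded below.

Let $\mu$ be the jump measure of $L$, let $\tilde\mu$ be its compensated version,
and let $\sigma W$ be the Gaussian part of $L$. For a deterministic function
$\xi(s,x)$ write $[\xi]_r=\iint|\xi|^r\,ds\,\nu(dx)$. We have
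\begin{equation}\label{mom}
\E\Big|\int\xi\,d\mu\Big|^r\le[\xi]_r\quad(0<r\le1),\qquad
\E\Big|\int\xi\,d\tilde\mu\Big|^r\le
K\big([\xi]_r+\1_{\{r>2\}}[\xi]_2^{r/2}\big)\quad(r\ge1).
\end{equation}
The first bound follows from subadditivity. The second is the classical moment
inequality for Poisson integrals, see \cite{MR}. In particular,
\begin{equation}\label{mom2}
\E\Big|\int e(s)\,dL^\circ_s\Big|^r\le K\big(\|e\|_r^r+\|e\|_2^r\big),
\qquad r\ge2 .
\end{equation}

\subsection{The kernel}

Let $B\le1$ be the density of a sum of $k$ independent uniform variables on
$[0,1]$. For a function $f$ of class $C^k$ on $[s-ku,s]$,
\begin{equation}\label{spline}
\sum_{j=0}^k(-1)^j\binom kj f(s-ju)=u^k\int_0^kf^{(k)}(s-vu)B(v)\,dv .
\end{equation}
For $t\in[0,1]$ put $t_n=\lceil nt\rceil/n$, and define
\begin{gather*}
f_n(s)=n^k\sum_{j=0}^k(-1)^j\binom kj g(s-j/n),\qquad
\kappa_n(t,s)=f_n(t_n-s)\1_{\{t_n\ge k/n\}},\\
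F^n_t=\int_\R\kappa_n(t,s)\,dL_s,\qquad
m_n=\E\Big|\int_0^1f_n\,dL^\circ\Big|^p,\qquad
v_n=\sup_{s\in[-\delta,1]}\I(\kappa_n(\cdot,s)).
\end{gather*}
The function $g_0$ cancels in the increments, and therefore
\begin{equation}\label{VI}
V(p;k)_n=n^{1-kp}\,\I(F^n),\qquad a_n=n^{1-kp}m_n .
\end{equation}
With $w_n$ as in \eqref{wn}, the left-hand sides in Theorem~\ref{main}(i)--(iii)
all equal $\I(F^n)/w_n$. The L\'evy--It\^o decomposition gives
\begin{equation}\label{dec}
F^n=R^n+bD^n+M^n+J^{n,1},
\end{equation}
where
\begin{align*}
R^n_t&=\int_{-\infty}^{-\delta}\kappa_n(t,s)\,dL_s,&
D^n_t&=\int_{-\delta}^1\kappa_n(t,s)\,ds,\\
M^n_t&=\int_{-\delta}^1\kappa_n(t,s)\,dL^\circ_s,&
J^{n,\eta}_t&=\sum_{s\in[-\delta,1]}\kappa_n(t,s)\Delta L_s\1_{\{|\Delta L_s|>\eta\}} .
\end{align*}
For $p>q$ let $\ell_n(s)=|c_0|^pH(-ns)$ and $\ell=|c_0|^p\|h_k\|_p^p$. For $p=q$
let $\ell_n(s)=\ell=|c_0k_\alpha|^p$.

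\begin{lem}\label{kernel}
\begin{itemize}
\item[(a)] $|f_n(s)|\le K(s+1/n)^{-\gamma}$ for $s\in(0,1+\delta]$. Consequently
$\int_0^{1+\delta}|f_n|^p\le Kw_n$ and $v_n\le Kw_n$.
\item[(b)] For $t\in(0,1]$ and $s\ne t$ we have $\kappa_n(t,s)\to g^{(k)}(t-s)$.
If also $s\in[-\delta,1]$, then $|\kappa_n(t,s)|\le K|t-s|^{-\gamma}$.
\item[(c)] $D^n_t\to g^{(k-1)}(t+\delta)$ boundedly on $(0,1]$.
\item[(d)] Let $p>q$, or let $p=q$ and assume (G-crit). Then $\ell_n$ is uniformly
bounded, and for all $r\in(0,1]$ and $s\in(0,1)$,
\[
w_n^{-1}\int_0^r|f_n|^p\to\ell>0,\qquad
w_n^{-1}\I(\kappa_n(\cdot,s))-\ell_n(s)\to0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
By continuity, $|g(t)|\le Kt^\alpha$ and $|g^{(k)}(t)|\le Kt^{\alpha-k}$ on
$(0,1+\delta]$. The first bound gives (a) for $s\le2k/n$. The second, together
with \eqref{spline}, gives it for $s>2k/n$. It follows that
$v_n\le Kn^{-1}\sum_{j=1}^n(j/n)^{-\gamma p}\le Kw_n$.

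The convergence in (b) follows from \eqref{spline}. The bound follows from (a),
because $\kappa_n(t,s)\neq0$ implies $s<t_n$ and hence $t_n-s+1/n\ge|t-s|$. For
(c), apply \eqref{spline} to the primitive of $g$. This gives
$D^n_t=\int_0^{t_n+\delta}f_n=\int_0^kg^{(k-1)}(t_n+\delta-v/n)B(v)\,dv$ whenever
$t_n\ge k/n$.

For $\alpha<k$ put $h_{k,n}(y)=n^{-\gamma}f_n(y/n)$. By $g(t)\sim c_0t^\alpha$
and (a),
\begin{equation}\label{hn}
h_{k,n}\to c_0h_k\ \text{ locally uniformly},\qquad
|h_{k,n}(y)|\le K(1+y)^{-\gamma}\quad(0\le y\le n).
\end{equation}
Hence $|h_k(y)|\le K(1+y)^{-\gamma}$ for $y\ge0$, and for $p>q$ the periodic
function $H$ is continuous. In this case
$w_n^{-1}\int_0^r|f_n|^p=\int_0^{rn}|h_{k,n}|^p$ and
$w_n^{-1}\I(\kappa_n(\cdot,s))=\sum_{i=k}^n|h_{k,n}(i-ns)|^p$, so (d) follows
from \eqref{hn}. Now assume (G-crit). By \eqref{spline}, for each $\eps\in(0,1)$
there are $A>k$ and $r_0\in(0,1)$ with
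\begin{equation}\label{crit}
1-\eps\le\frac{|f_n(u)|}{|c_0k_\alpha|u^{-\gamma}}\le1+\eps,
\qquad A/n\le u\le r_0 .
\end{equation}
If $p=q$, the arguments $u$ outside this range contribute $O(1)$ to
$\int_0^r|f_n|^p$ and to $n^{-1}\sum_i|f_n(i/n-s)|^p$, by (a). Inside it
$u^{-\gamma p}=1/u$, whose integral and Riemann sum are both equivalent to
$\log n$. This proves (d) for $p=q$.
\end{proof}

\subsection{The remote past}

\begin{lem}\label{past}
The integrals $R_t=\int_{-\infty}^{-\delta}g^{(k)}(t-s)\,dL_s$, $t\in[0,1]$, exist
and have a measurable version. Moreover $\I(R)<\infty$ a.s.\ and
$\I(R^n-R)\toop0$.
\end{lem}

\begin{proof}
The function $\varphi=g^{(k)}$ has constant sign on $[\delta,\infty)$, so we may
assume that it is non-negative and non-increasing there. For $s<-\delta$,
$t\in[0,1]$ and $t_n\ge k/n$, formula \eqref{spline} shows that
\begin{equation}\label{sand}
\kappa_n(t,s)\ \text{ and }\ \varphi(t-s)\quad\text{lie in}\quad
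[\varphi(1-s),\varphi(-s)] .
\end{equation}
Let $\vartheta(s)=(\varphi(-s)-\varphi(1-s))\1_{\{s<-\delta\}}$. This function is
bounded, and it is integrable by telescoping. We claim that
\begin{equation}\label{env}
\sum_s\vartheta(s)|\Delta L_s|\1_{\{|\Delta L_s|>1\}}<\infty\qquad\text{a.s.}
\end{equation}
Put $u_x=\inf\{u\ge\delta:\varphi(u)|x|\le1\}$. Since $X$ exists,
$\kappa_k(1,\cdot)$ is $L$-integrable. By \cite[Theorem~2.7]{RR} this implies
$\iint(|\kappa_k(1,s)x|^2\wedge1)\,ds\,\nu(dx)<\infty$. By \eqref{sand} the
integrand equals one when $\delta<-s<u_x-1$, so
$\int_{|x|>1}u_x\,\nu(dx)<\infty$. Telescoping again,
\[
\int(\vartheta(s)|x|\wedge1)\,ds\le u_x+|x|\int_{u_x}^{u_x+1}\varphi(u)\,du
\le u_x+1 .
\]
Thus $\int_{|x|>1}\int(\vartheta(s)|x|\wedge1)\,ds\,\nu(dx)<\infty$, which is
Campbell's criterion for \eqref{env}.

By \eqref{mom2}, \eqref{env} and approximation with simple functions, every
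measurable $e$ with $|e|\le\vartheta$ is $L$-integrable, and
\begin{equation}\label{three}
\int e\,dL=b\int e(s)\,ds+\int e\,dL^\circ
+\sum_se(s)\Delta L_s\1_{\{|\Delta L_s|>1\}} .
\end{equation}
Now \eqref{sand} shows that $R_t$ exists, and that $R_t-R_1^k$ is of the form
\eqref{three}. The first and third terms are then continuous in $t$. The second
is continuous in $L^{p\vee2}(\P)$ by \eqref{mom2}. This gives a measurable version
with $\I(R)<\infty$. For $t_n\ge k/n$ the difference $R^n_t-R_t$ is also of the
form \eqref{three}, with integrands tending to zero pointwise. Dominated
convergence, used pathwise for the first and third terms and through \eqref{mom2}
for the second, yields $\I(R^n-R)\toop0$.
\end{proof}

\subsection{Concentration}

The first part of the next lemma is a version of the inequality of
Hoffmann-J{\o}rgensen \cite{HJ}. We include the stopping time argument, since we
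need $p<1$, no centring, and a constant independent of the dimension.

\begin{lem}\label{HJ}
Let $Y=(Y_1,\dots,Y_d)$ be infinitely divisible, with L\'evy measure concentrated
on $\{y:\sum_i|y_i|^p\le\chi\}$ for some $\chi\ge0$. Put $S=\sum_i|Y_i|^p$. Then
\[
\E[S^2]\le K_p\big((\E S)^2+\chi^2\big),
\]
where $K_p$ depends only on $p$. If $(Y_i)$ is $m$-dependent, $1\le m\le d$, then
\[
\var(S)\le K_p\Big(dm\max_i(\E|Y_i|^p)^2+\frac dm\chi^2\Big).
\]
\end{lem}

\begin{proof}
Write $|y|_*=(\sum_i|y_i|^p)^{1/\bar p}$. This function is continuous, even and
subadditive, and $|y|_*\le|2y|_*$. We may assume $0<\E S<\infty$. With
$a=(8\E S)^{1/\bar p}$ we have $\P(|Y|_*>a)\le1/8$. Let $Y'$ be an independent
copy of $Y$, and let $\Xi$ be a L\'evy process with $\Xi_1$ distributed as $Y-Y'$.
It is symmetric, and its jumps satisfy $|\Delta\Xi|_*\le\chi^{1/\bar p}$. Define
$\zeta_0=0$ and
\[
\zeta_{j+1}=\inf\{t>\zeta_j:|\Xi_t-\Xi_{\zeta_j}|_*>5a\}.
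\]
On $\{\zeta_1\le1\}$ we have
\[
5a\le|2\Xi_{\zeta_1}|_*\le|\Xi_{\zeta_1}+(\Xi_1-\Xi_{\zeta_1})|_*
+|\Xi_{\zeta_1}-(\Xi_1-\Xi_{\zeta_1})|_* .
\]
The strong Markov property and symmetry therefore give
\[
\P(\zeta_1\le1)\le2\P(|\Xi_1|_*>2a)\le4\P(|Y|_*>a)\le1/2,
\]
and then $\P(\zeta_j\le1)\le2^{-j}$. On $\{\zeta_j>1\}$ we have
$|\Xi_1|_*\le ja'$, where $a'=5a+\chi^{1/\bar p}$. Hence
\[
\tfrac78\,\P(|Y|_*>a+ja')\le\P(|Y-Y'|_*>ja')\le2^{-j},\qquad j\ge1 .
\]
Integrating this tail bound yields
$\E[S^2]=\E|Y|_*^{2\bar p}\le K_p(a')^{2\bar p}$, which is the first claim.

For the second claim, split $\{1,\dots,d\}$ into at most $2d/m$ consecutive
blocks, all of length $m$ except possibly the last. Sums over non-adjacent blocks
are independent. So $\var(S)$ is at most three times the sum of the second moments
of the block sums, and the first claim applies to each block.
\end{proof}

\begin{prop}\label{lln}
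\begin{itemize}
\item[(a)] If $m_n/(1+v_n)\to\infty$, then $V(p;k)_n/a_n\toop1$. This holds in
particular if $m_n/w_n\to\infty$.
\item[(b)] Let $G^n_t=\int_{-\delta}^1\kappa_n(t,s)\,dW_s$ and
$m_n^W=\E|\int_0^1f_n\,dW|^p$. If $m_n^W\to\infty$, then $\I(G^n)/m_n^W\toop1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The sum defining $J^{n,1}$ is finite. By Lemmas~\ref{kernel}(c)
and~\ref{past} we get $\I(R^n+bD^n+J^{n,1})=O_\P(1+v_n)$. In view of \eqref{VI}
and \eqref{dec} it suffices to show $\I(M^n)/m_n\toop1$.

Fix $\eps\in(0,1\wedge\delta)$ and put
$Y^n_t=\int_{t_n-\eps}^{t_n}\kappa_n(t,s)\,dL^\circ_s$. On $[\eps,1+\delta]$ the
functions $f_n$ are uniformly bounded. By \eqref{mom2}, both $\E\,\I(M^n-Y^n)$ and
$\E|\int_\eps^1f_n\,dL^\circ|^p$ are bounded in $n$. Each $Y^n_{i/n}$,
$k\le i\le n$, has the law of $\int_0^\eps f_n\,dL^\circ$. Since $m_n\to\infty$,
\begin{equation}\label{cut}
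\I(M^n-Y^n)/m_n\toop0,\qquad \E|Y^n_{i/n}|^p\sim m_n,\qquad \E\,\I(Y^n)\sim m_n .
\end{equation}
The vector $(Y^n_{i/n})_{k\le i\le n}$ is infinitely divisible and
$\lceil\eps n\rceil$-dependent. Its L\'evy measure is carried by the vectors
$(x\kappa_n(i/n,s)\1_{\{i/n-s\le\eps\}})_i$ with $|x|\le1$ and $s\in[-\delta,1]$.
Lemma~\ref{HJ} thus applies with $\chi=nv_n$, and for large $n$ it gives
\[
\var(\I(Y^n))\le K\big(\eps m_n^2+\eps^{-1}v_n^2\big),
\]
with $K$ independent of $\eps$. Hence
$\limsup_n\E[(\I(Y^n)/m_n-1)^2]\le K\eps$. Combining this with \eqref{cut} and
letting $\eps\downarrow0$ proves (a). The same argument with $\chi=0$ proves (b).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

\subsection{Proof of Theorem \ref{main}(i) and (ii)}\label{sec51}

Here $p\ge q$, so $w_n\to\infty$. Condition (C) says that
$\int_{-1}^1|x|^p\,\nu(dx)<\infty$ and that $\sigma=0$ if $p<2$. For $\eta\ge0$ put
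\[
\Sigma_{n,\eta}=\sum_{s\in(0,1)}\ell_n(s)|\Delta L_s|^p\1_{\{|\Delta L_s|>\eta\}} .
\]
Since $\ell_n$ is uniformly bounded, we have $\sup_n\Sigma_{n,0}<\infty$ and
$\sup_n|\Sigma_{n,\eta}-\Sigma_{n,0}|\to0$ almost surely as $\eta\downarrow0$.
The first three steps show that
\begin{equation}\label{goal}
w_n^{-1}\I(F^n)-\Sigma_{n,0}\toop\1_{\{p=2\}}\sigma^2\ell .
\end{equation}
This is statement (ii), and the fourth step derives (i) from it.

\medskip\noindent\emph{Step 1: Small jumps.}
For $\eta\in(0,1]$ let $S^{n,\eta}_t$ be the integral of $\kappa_n(t,s)x$ over
$[-\delta,1]\times[-\eta,\eta]$, taken with respect to $\tilde\mu$ if $p\ge1$ and
with respect to $\mu$ if $p<1$. For a suitable constant $b_\eta$,
\[
F^n=(R^n+b_\eta D^n)+S^{n,\eta}+J^{n,\eta}+\sigma G^n ,
\]
and $\I(R^n+b_\eta D^n)=O_\P(1)$. If $p>2$, then H\"older's inequality on $(0,r)$
and Lemma~\ref{kernel}(a) give
$(\int_0^{1+\delta}f_n^2)^{p/2}\le Kr^{p/2-1}w_n+K_r$ for every $r\in(0,1)$. Hence
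\begin{equation}\label{L2}
\Big(\int_0^{1+\delta}f_n^2\Big)^{p/2}=o(w_n)\qquad\text{if }p>2 .
\end{equation}
For every $p$ we now obtain from \eqref{mom} that
\[
\limsup_{n\to\infty}w_n^{-1}\E\,\I(S^{n,\eta})\le K\int_{-\eta}^\eta|x|^p\,\nu(dx),
\]
and the right-hand side tends to zero with $\eta$.

\medskip\noindent\emph{Step 2: Big jumps.}
Fix $\eta>0$. Almost surely $J^{n,\eta}$ involves finitely many jump times $s_j$,
none of which is $0$ or $1$. Choose disjoint neighbourhoods of these times. By
Lemma~\ref{kernel}(b), $\kappa_n(\cdot,s_j)$ is bounded outside the $j$th
neighbourhood, uniformly in $n$. Since $w_n\to\infty$ and $v_n\le Kw_n$,
\[
\I(J^{n,\eta})=\sum_j|\Delta L_{s_j}|^p\,\I(\kappa_n(\cdot,s_j))+o(w_n).
\]
The terms with $s_j<0$ are bounded in $n$. Lemma~\ref{kernel}(d) now gives
$w_n^{-1}\I(J^{n,\eta})-\Sigma_{n,\eta}\to0$ almost surely.

\medskip\noindent\emph{Step 3: The Gaussian part.}
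This term is absent for $p<2$. For $p>2$ we have $\E\,\I(G^n)=o(w_n)$ by
\eqref{L2}. Let $p=2$. Then $\I(G^n)/w_n\toop\ell$ by Proposition~\ref{lln}(b) and
Lemma~\ref{kernel}(d), and it remains to treat the cross term. Let $O_\eps$ be the
set of $t\in[0,1]$ within distance $\eps$ of some $s_j$. Off $O_\eps$ the
functions $J^{n,\eta}$ are bounded uniformly in $n$. Since $O_\eps$ is independent
of $W$,
\[
\E\int_{O_\eps}(G^n_t)^2\,dt\le Kw_n\,\E[\Leb(O_\eps)]\le K_\eta\,\eps w_n .
\]
Apply the Cauchy--Schwarz inequality separately on $O_\eps$ and on its complement,
and let $n\to\infty$ and then $\eps\downarrow0$. This shows
$w_n^{-1}\int_0^1G^n_tJ^{n,\eta}_t\,dt\toop0$. Thus, for every $p$,
\[
w_n^{-1}\I(J^{n,\eta}+\sigma G^n)-\Sigma_{n,\eta}\toop\1_{\{p=2\}}\sigma^2\ell .
\]
Together with Step 1 this gives \eqref{goal} as $\eta\downarrow0$.

\medskip\noindent\emph{Step 4: Stable convergence.}
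We may assume $\nu\neq0$. Take $\eta>0$ with $\nu(|x|>\eta)>0$, and let
$T_1'<T_2'<\cdots$ be the positive times at which $|\Delta L|>\eta$. The vector
$T'=(T_1',\dots,T_d')$ has a density. By the Riemann--Lebesgue lemma,
$\E[Ye^{2\pi in\langle j,T'\rangle}]\to0$ for every bounded
$\mathcal F$-measurable $Y$ and every $j\in\Z^d\setminus\{0\}$. Hence $-nT'$ modulo
one converges stably on the torus to a uniform vector independent of
$\mathcal F$ (cf.\ \cite{T} and \cite[Lemma~5.1]{BLP}). The function $H$ is
continuous and periodic, and $\P(T_d'\le1)\to0$ as $d\to\infty$. Therefore
\[
\Sigma_{n,\eta}\stab|c_0|^p\sum_{m:\,T_m\in[0,1]}|\Delta L_{T_m}|^pH(U_m)
\1_{\{|\Delta L_{T_m}|>\eta\}} .
\]
Here we used that the conditional law of the limit given $\mathcal F$ does not
depend on the enumeration of the jumps. Since
$\sup_n|\Sigma_{n,\eta}-\Sigma_{n,0}|\to0$, the convergence extends to $\eta=0$,
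and (i) follows from \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{main}(iii)}

Here $p<q$ and $q\ne1$. If $q>1$ put $L^*=L^\circ$ and $b^*=b$. If $q<1$, then $L$
has finite variation by (C). In that case let $L^*$ be the uncompensated sum of
the jumps of absolute size at most one, and put $b^*=b_0$.

\begin{lem}\label{dom}
Assume (C), $p<q$ and $q\neq1$. Let $t\in[0,1]$, and let $e_n$ be measurable
functions on $[-\delta,1]$ with $|e_n(s)|\le|t-s|^{-\gamma}$. Then
$\int e_n\,dL^*$ exists and $\E|\int e_n\,dL^*|^p\le K$, uniformly in $t$ and
$e_n$. If $e_n\to0$ almost everywhere, then $\E|\int e_n\,dL^*|^p\to0$.
\end{lem}

\begin{proof}
For $q>2$ use \eqref{mom2} with $r=p\vee2<q$ and dominated convergence. Let
$q\le2$, so that $\sigma=0$. Split $[-\delta,1]\times[-1,1]$ into
$A=\{(s,x):|t-s|<|x|^q\}$ and its complement $A^c$. Integrating first in $s$ and
using $\gamma q=1$, we find for $0<r<q<r'$ that
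\[
\iint_A|x|^r|t-s|^{-\gamma r}\,ds\,\nu(dx)
+\iint_{A^c}|x|^{r'}|t-s|^{-\gamma r'}\,ds\,\nu(dx)
\le K\int_{-1}^1|x|^q\,\nu(dx).
\]
For $r<q=r'=2$ the same holds with the bound
$K\int_{-1}^1x^2(1+\log(1/|x|))\,\nu(dx)$. Both bounds are finite by (C). Take
$(r,r')=(p\vee1,2)$ if $q>1$, and $(r,r')=(p,1)$ if $q<1$. Apply \eqref{mom} to
$e_n(s)x\1_A$ with exponent $r$ and to $e_n(s)x\1_{A^c}$ with exponent $r'$. Since
$r,r'\ge p$, the claims follow from Jensen's inequality and dominated convergence.
\end{proof}

We have $F^n=R^n+b^*D^n+M^{*n}+J^{n,1}$ with
$M^{*n}_t=\int_{-\delta}^1\kappa_n(t,s)\,dL^*_s$. Let $M^*$ and $J$ be obtained
from $M^{*n}$ and $J^{n,1}$ on replacing $\kappa_n(t,s)$ by $g^{(k)}(t-s)$.
Lemmas~\ref{kernel}(b) and~\ref{dom} show that $\sup_t\E|M^*_t|^p<\infty$ and that
$\E|M^{*n}_t-M^*_t|^p\to0$ boundedly in $t\in(0,1]$. As a pointwise limit in
probability of measurable processes, $M^*$ has a measurable version. For this
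version $\E\,\I(M^*)<\infty$ and $\E\,\I(M^{*n}-M^*)\to0$. Since $\gamma p<1$,
Lemma~\ref{kernel}(b) and dominated convergence give $\I(J)<\infty$ and
$\I(J^{n,1}-J)\to0$ almost surely. With Lemmas~\ref{kernel}(c) and~\ref{past} we
conclude that $\I(F^n-F)\toop0$ and $\I(F)<\infty$, where
\[
F_t=R_t+b^*g^{(k-1)}(t+\delta)+M^*_t+J_t .
\]
It remains to identify $F$. We have
$\int_{-\delta}^{t-\eps}g^{(k)}(t-s)\,ds=g^{(k-1)}(t+\delta)-g^{(k-1)}(\eps)$. By
Lemma~\ref{dom}, the contribution of $s\in(t-\eps,t)$ to $M^*_t+J_t$ tends to zero
in probability as $\eps\downarrow0$. For $q<1$ this gives \eqref{F}. For $q>1$ the
function $g^{(k)}$ is integrable at zero, so $g^{(j)}(0+)$ exists for all
$j\le k-1$. These limits vanish by Taylor's formula, because $g(t)=o(t^{k-1})$.
Hence $F_t=\int_{-\infty}^tg^{(k)}(t-s)\,dL_s$. \qed

\subsection{Proof of Theorem \ref{main}(iv)}\label{sec53}

By Proposition~\ref{lln}(a) and \eqref{VI}, both assertions follow once we show
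that $m_n/w_n\to\infty$. Since (C) fails, $p<2$ and $q\le2$. Let $\tilde L$ be the
difference of two independent copies of $L^\circ$. Then
$\E|\int_0^1f_n\,d\tilde L|^p\le Km_n$.

\medskip\noindent\emph{The case $p\ge q$.}
If $Y,Y'$ are independent and $Y'$ is symmetric, then $\E|Y|^p\le2\E|Y+Y'|^p$,
because $|Y|\le|Y+Y'|\vee|Y-Y'|$. We may therefore discard independent symmetric
components of $\int_0^1f_n\,d\tilde L$. If $\sigma>0$, we keep only the Gaussian
part on $(0,1/n)$, where $f_n=n^kg$. This gives
\[
m_n\ge c\Big(\int_0^{1/n}f_n^2\Big)^{p/2}\ge c\,n^{\gamma p-p/2},
\]
and $m_n/w_n\to\infty$ because $p<2$. If $\sigma=0$, then
$\int_{-1}^1|x|^p\,\nu(dx)=\infty$. For $r,\eta\in(0,1)$ we keep only the jumps of
$\tilde L$ in $(0,r)$ of absolute size greater than $\eta$. Restricting to the
event that there is exactly one such jump, we get
\[
m_n\ge c\,e^{-2r\nu(\eta<|x|\le1)}\int_0^r|f_n(s)|^p\,ds
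\int_{\eta<|x|\le1}|x|^p\,\nu(dx),
\]
where $c$ depends only on $p$. Divide by $w_n$ and use Lemma~\ref{kernel}(d).
Letting $n\to\infty$, then $r\downarrow0$ and finally $\eta\downarrow0$ shows that
$m_n/w_n\to\infty$.

\medskip\noindent\emph{The case $p<q$.}
Now $w_n=1$. Suppose that $m_n$ is bounded along a subsequence. Along it the
variables $\int_0^1f_n\,d\tilde L$ are tight. Their characteristic functions are
$\exp(-\int_0^1\tilde\psi(uf_n(s))\,ds)$, where
$\tilde\psi(u)=\sigma^2u^2+2\int_{-1}^1(1-\cos ux)\,\nu(dx)$. By tightness there
is $u_0>0$ such that $\int_0^1\tilde\psi(uf_n(s))\,ds\le1$ for all $u\in[0,u_0]$
along the subsequence. By Fatou's lemma the same holds with $g^{(k)}$ in place of
$f_n$. Averaging over $u\in[0,u_0]$ and using $1-(\sin z)/z\ge c(z^2\wedge1)$, we
obtain
\begin{equation}\label{Theta}
\int_0^1\Theta(|g^{(k)}(s)|)\,ds<\infty,\qquad
\Theta(y)=\sigma^2y^2+\int_{-1}^1(x^2y^2\wedge1)\,\nu(dx).
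\end{equation}

We next replace $|g^{(k)}(s)|$ by $s^{-\gamma}$. By \eqref{spline}, as
$u\downarrow0$,
\[
u^k\int_0^kg^{(k)}((k+1-v)u)B(v)\,dv=\sum_{j=0}^k(-1)^j\binom kj g((k+1-j)u)
=\big(c_0h_k(k+1)+o(1)\big)u^\alpha .
\]
Moreover $h_k(k+1)=k_\alpha\int_0^k(k+1-v)^{-\gamma}B(v)\,dv\ne0$. Hence
$\int_u^{(k+1)u}|g^{(k)}|\ge cu^{1-\gamma}$ for small $u$. On this interval we
also have $|g^{(k)}|\le Ku^{-\gamma}$. So $|g^{(k)}|\ge cu^{-\gamma}$ on a subset
of measure at least $cu$. The function $\Theta$ is non-decreasing, and
$\Theta(cy)\ge c^2\Theta(y)$ for $c\le1$. Therefore
\[
\int_u^{(k+1)u}\Theta(s^{-\gamma})\,ds\le ku\,\Theta(u^{-\gamma})
\le K\int_u^{(k+1)u}\Theta(|g^{(k)}(s)|)\,ds .
\]
Summing over $u=(k+1)^{-j}$ for large $j$ and using \eqref{Theta}, we get
$\int_0^1\Theta(s^{-\gamma})\,ds<\infty$. As $2\gamma\ge1$, this forces
$\sigma=0$. For $0<|x|\le1$ the integral $\int_0^1(x^2s^{-2\gamma}\wedge1)\,ds$ is
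at least $|x|^q$, and for $q=2$ it equals $x^2(1+2\log(1/|x|))$. Thus (C) holds,
which is a contradiction. \qed

\section{Proof of Theorem \ref{rates}}\label{sec6}

By Proposition~\ref{lln}(a) and \eqref{VI} it suffices, in each case, to find the
asymptotics of $m_n$ and to check that $m_n/w_n\to\infty$. Let $\psi^\circ$ be the
characteristic exponent of $L^\circ$. Then $\psi-\psi^\circ$ is bounded and
$0\le\psi^\circ(v)\le Kv^2$. For $p\in(0,2)$ we have
$|y|^p=p\tau_p\int_0^\infty(1-\cos uy)u^{-1-p}\,du$, and hence
\begin{equation}\label{mn}
m_n=p\tau_p\int_0^\infty\big(1-e^{-\Psi_n(u)}\big)u^{-1-p}\,du,\qquad
\Psi_n(u)=\int_0^1\psi^\circ(uf_n(s))\,ds .
\end{equation}

\subsection{Proof of Theorem \ref{rates}(i)}

Choose $\eps>0$ with $\beta-\eps>p\vee q$. For large $n$ and all $v\in\R$,
\[
n^{-1}\psi^\circ(d_nv)\le K\big(|v|^{\beta-\eps}+|v|^{\beta+\eps}\big).
\]
When $d_n|v|$ exceeds a fixed constant, this is Potter's bound
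\cite[Theorem~1.5.6]{BGT}. Otherwise it follows from
$\psi^\circ(d_nv)\le K|d_nv|^{\beta-\eps}$ and $d_n^{\beta-\eps}\le Kn$. Together
with the uniform convergence theorem for regularly varying functions, the bound
shows that $n^{-1}\psi^\circ(d_nv)\to|v|^\beta$ locally uniformly. By \eqref{hn}
and dominated convergence, for $u>0$,
\[
\Psi_n(ud_nn^{-\gamma})=\int_0^nn^{-1}\psi^\circ\big(ud_nh_{k,n}(y)\big)\,dy
\to|c_0u|^\beta\|h_k\|_\beta^\beta ,
\]
and the left-hand side is at most $Ku^{\beta-\eps}$ for $u\le1$. Dominated
convergence in \eqref{mn} gives
\[
m_n\sim n^{\gamma p}d_n^{-p}\,|c_0|^p\|h_k\|_\beta^p\,\E|Z|^p .
\]
In particular $m_n=n^{\gamma p-p/\beta+o(1)}$. Since
$\gamma p-p/\beta>(\gamma p-1)_+$, we have $m_n/w_n\to\infty$. \qed

\subsection{Proof of Theorem \ref{rates}(ii)--(iv)}

Now $\psi^\circ(v)\le K|v|^\beta$. With $N_n=\int_0^1|f_n|^\beta$ this gives
$\Psi_n(u)\le KN_nu^\beta$. Lemma~\ref{kernel}(d), applied with $\beta$ in place
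of $p$, shows that
\begin{equation}\label{Nn}
N_n\sim|c_0|^\beta\|h_k\|_\beta^\beta\,n^{\gamma\beta-1}\quad(q<\beta),\qquad
N_n\sim|c_0k_\alpha|^\beta\log n\quad(q=\beta).
\end{equation}
Put $u_n=N_n^{-1/\beta}$.

We begin with (iii). For each $\eps>0$ we have
$|\psi^\circ(v)-\rho^\beta|v|^\beta|\le\eps|v|^\beta+K_\eps(|v|^\beta\wedge1)$.
Since $|f_n(s)|\le Ks^{-\gamma}$ and $u_n\to0$, the integral
$\int_0^1(|uu_nf_n(s)|^\beta\wedge1)\,ds$ tends to zero. Hence
$\Psi_n(uu_n)\to\rho^\beta u^\beta$. Dominated convergence in \eqref{mn} gives
$m_n\sim\rho^pN_n^{p/\beta}\,\E|Z|^p$. As $w_n=1$, this proves (iii).

Let now $p=\beta$. The part of the integral in \eqref{mn} over $(u_n,\infty)$ is
$O(N_n)$. On $(0,u_n)$, replacing $1-e^{-\Psi_n}$ by $\Psi_n$ causes an error of
at most $KN_n^2\int_0^{u_n}u^{\beta-1}\,du=O(N_n)$. By Fubini's theorem,
\[
m_n=\beta\tau_\beta\int_0^1|f_n(s)|^\beta\Lambda(u_n|f_n(s)|)\,ds+O(N_n),\qquad
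\Lambda(v)=\int_0^v\psi^\circ(z)z^{-1-\beta}\,dz .
\]
For each $\eps>0$ we have
$|\Lambda(v)-\rho^\beta\log^+v|\le\eps\log^+v+K_\eps$. Consequently
\begin{equation}\label{entropy}
m_n\sim\tau_\beta\rho^\beta E_n,\qquad
E_n=\int_0^1|f_n(s)|^\beta\log^+\frac{|f_n(s)|^\beta}{N_n}\,ds ,
\end{equation}
provided that $E_n/N_n\to\infty$. In that case $m_n/w_n\to\infty$ as well, because
$N_n\sim\ell w_n$.

If $q<\beta$, then \eqref{hn}, \eqref{Nn} and dominated convergence give
\[
\frac{E_n}{n^{\gamma\beta-1}\log n}
=\int_0^n|h_{k,n}(y)|^\beta\,
\frac{\log^+\big(n^{\gamma\beta}|h_{k,n}(y)|^\beta/N_n\big)}{\log n}\,dy
\to|c_0|^\beta\|h_k\|_\beta^\beta ,
\]
and (ii) follows from \eqref{entropy}. If $q=\beta$, we use \eqref{crit}. By
Lemma~\ref{kernel}(a), the points $s\notin[A/n,r_0]$ contribute $O(\log n)$ to
$E_n$. On $[A/n,r_0]$ we have
$\log^+(|f_n(s)|^\beta/N_n)=\log(1/s)+O(\log\log n)$ uniformly. Since
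$\int_{A/n}^{r_0}s^{-1}\log(1/s)\,ds\sim\frac12(\log n)^2$ and $\eps$ in
\eqref{crit} is arbitrary, $E_n\sim\frac12|c_0k_\alpha|^\beta(\log n)^2$. This
proves (iv). \qed

\section{Proof of Theorem \ref{integer}}\label{sec7}

Here $p\le q\le1$, so $\I$ itself is subadditive. Let
$\kappa_n'(t,s)=\kappa_n(t,s)\1_{\{t_n-s\le k/n\}}$, which vanishes for
$s\notin[0,1]$. By \eqref{spline} and the boundedness of $g^{(k)}$, the kernels
$\kappa_n-\kappa_n'$ are uniformly bounded on $(0,1]\times[-\delta,1]$, and they
converge to $g^{(k)}(t-s)$ for $s\ne t$. Lemma~\ref{past}, \eqref{mom2} and
dominated convergence therefore give $\I(F)<\infty$ and
\begin{equation}\label{split}
\I(F^n-F-Q^n)\toop0,\qquad Q^n_t=\int_0^1\kappa_n'(t,s)\,dL_s .
\end{equation}
Since $h_k$ is supported in $[0,k]$, the function $H$ is continuous, and
\eqref{hn} yields
\begin{equation}\label{loc}
\sup_s\I(\kappa_n'(\cdot,s))\le Kn^{\gamma p-1},\qquad
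n^{1-\gamma p}\,\I(\kappa_n'(\cdot,s))-|c_0|^pH(-ns)\to0\quad(0<s<1).
\end{equation}

\subsection{Proof of Theorem \ref{integer}(i)}

We have $\gamma p=1$ and $n^{\alpha p}V(p;k)_n=\I(F^n)$. Suppose that (C) holds.
Then $L$ is the sum of the drift $b_0t$ and of its jumps. Applying \eqref{spline}
to the primitive of $g$, we get for $t_n\ge k/n$
\[
\int_0^1\kappa_n'(t,s)\,ds=\int_0^{k/n}f_n(s)\,ds
=\int_0^kg^{(k-1)}((k-v)/n)B(v)\,dv\to c_1 .
\]
By \eqref{mom} and \eqref{loc}, the part of $Q^n$ due to jumps of absolute size at
most $\eta$ has expected $\I$-value at most $K\int_{-\eta}^\eta|x|^p\,\nu(dx)$. Let
$Q^{n,\eta}$ be the part due to the larger jumps. For large $n$ it is a finite sum
of functions with disjoint supports, each of length $O(1/n)$. We have
$\big||y+z|^p-|y|^p-|z|^p\big|\le2|y|^p\1_{\{z\ne0\}}$. Together with \eqref{loc}
this gives, almost surely,
\[
\I(F+b_0c_1+Q^{n,\eta})=\I(F+b_0c_1)
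+|c_0|^p\sum_{s\in(0,1)}H(-ns)|\Delta L_s|^p\1_{\{|\Delta L_s|>\eta\}}+o(1).
\]
The stable convergence now follows from \eqref{split} and Step 4 of
Section~\ref{sec51}, on letting $\eta\downarrow0$.

Suppose that (C) fails. The sequence $v_n$ is bounded, by \eqref{loc} and the
boundedness of $\kappa_n-\kappa_n'$. For each $r>0$,
\[
\liminf_{n\to\infty}\int_0^r|f_n|^p\ge\lim_{n\to\infty}\int_0^{1/n}|n^kg|^p
=\frac{|c_0|^p}{\alpha p+1}.
\]
The two lower bounds from the case $p\ge q$ of Section~\ref{sec53} thus give
$n^{\alpha p}a_n=m_n\to\infty$, and Proposition~\ref{lln}(a) applies. \qed

\subsection{Proof of Theorem \ref{integer}(ii)}

Now $\gamma p<1$. By \eqref{loc} the finitely many jumps of absolute size greater
than one are negligible in $Q^n$. So \eqref{split} remains true with $Q^n$
replaced by $\bar Q^n_t=\int_0^1\kappa_n'(t,s)\,d(L^\circ_s+bs)$. For
$y\in L^p([0,1])$ put
\[
\Gamma_n(y)=\frac{\I(y+\bar Q^n)-\int_0^1\Phi_n(y(t))\,dt}{1+\Phi_n(0)} .
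\]
We must show that $\Gamma_n(F)\toop0$. By subadditivity,
\begin{equation}\label{lip}
|\Gamma_n(y)-\Gamma_n(z)|\le2\,\I(y-z).
\end{equation}
Let first $y$ be deterministic and continuous, and put
$y^n(t)=y(t_n)\1_{\{t_n\ge k/n\}}$. Then $\I(y-y^n)\to0$ and
$|\E\,\Gamma_n(y^n)|\le k/n$. The vector
$(y(i/n)+\bar Q^n_{i/n})_{k\le i\le n}$ is infinitely divisible and $k$-dependent.
Its coordinates have $p$th absolute moments at most $\sup|y|^p+\Phi_n(0)$. For
$\eps\in(0,1)$ and large $n$, Lemma~\ref{HJ} with $m=\lceil\eps n\rceil$ and
$\chi=Kn^{\gamma p}$ gives
\[
\var(\Gamma_n(y^n))\le K\big(\eps+\eps^{-1}n^{2\gamma p-2}\big).
\]
Hence $\Gamma_n(y)\toop0$. The space $L^p([0,1])$ has a countable dense set of
continuous functions. So for each $\eps>0$ there are continuous $y_1,\dots,y_r$
with $\P(\min_j\I(F-y_j)>\eps)<\eps$. By \eqref{lip} it follows that
$\Gamma_n(F)\toop0$.

Finally, let $L$ be symmetric with $\psi(u)\sim\rho^\beta u^\beta$ and $\beta=q$.
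The characteristic exponent of $\int_0^{k/n}f_n\,dL^\circ$ is
\[
\int_0^kn^{-1}\psi^\circ\big(un^{1/\beta}h_{k,n}(y)\big)\,dy .
\]
By \eqref{hn} it converges to $|c_0\rho u|^\beta\|h_k\|_\beta^\beta$ and is at most
$K|u|^\beta$. These variables therefore converge in law to
$c_0\rho\|h_k\|_\beta Z$. As in \eqref{mn}, their absolute moments of any order in
$(p,\beta)$ are bounded. Thus $\Phi_n\to\Phi$ pointwise and
$\Phi_n(y)\le|y|^p+K$, and dominated convergence completes the proof. \qed

\end{document}
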